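\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ri}{\longrightarrow}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\sigma^{-1}R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cy}{\mathscr Y}
\newcommand{\cp}{\mathscr P}
\newcommand{\ct}{\mathscr T}
\newcommand{\cl}{\mathscr L}
\newcommand{\cd}{\mathscr D}
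\newcommand{\tX}{\widetilde X}
\newcommand{\fr}{\langle t\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title[Noncommutative localization and exactness]
{Noncommutative localization and the exactness of the $K$-theory sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman and Ranicki proved that a Cohn localization $R\to\rs$ has a
localization exact sequence in algebraic $K$-theory if
$\Tor^R_i(\rs,\rs)=0$ for $i\geq1$. We replace this hypothesis by
necessary and sufficient conditions. For any ring $R$, the $K$-theory
sequence is exact for $R[t]$ if and only if the Hochschild homology
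sequence is exact for $R$, and then the $K$-theory sequence is exact for
$R$ too. Over a field, the vanishing of the Tor-groups is equivalent to
exactness after a noncommuting variable is adjoined. For $\bQ$-algebras
the Hochschild criterion holds with no variable. In characteristic $p$ it
does not: we construct a finitely generated $\bF_p$-algebra whose
$K$-theory sequence is exact, but ceases to be so over $\bF_p(t)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We fix a commutative ring $k$, which may be $\bZ$, an associative
$k$-algebra $R$, and a set $\s$ of morphisms of f.g.\ projective left
$R$-modules. Let $S=\rs$ be the universal localization of Cohn. Let
$D^c(R)$ be the category of perfect complexes, and $D^c(R,\s)$ the thick
subcategory generated by the cones of the morphisms in $\s$. Throughout,
$K$-theory is nonconnective and Hochschild homology $\HH=\HH(-/k)$ is
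derived.

The localization is \emph{stably flat} if $\Tor_i^R(S,S)=0$ for all
$i\geq1$. The main theorem of Neeman and Ranicki \cite{NR1,NR2} says that
this happens precisely when $D^c(R)/D^c(R,\s)\to D^c(S)$ is an equivalence
up to direct summands. From it they obtain, in the stably flat case, a long
exact sequence
\[
\cdots\ri K_n(R)\ri K_n(S)\ri K_{n-1}(D^c(R,\s))\ri K_{n-1}(R)\ri\cdots
\]
which continues Schofield's sequence \cite{Sch} to all degrees. Many
localizations are not stably flat \cite{NRS}. Our subject is the question
of which localizations have such a sequence.

\begin{defin}\label{Dexact}
Let $E$ be a localizing invariant, such as $K$, $\HH$ or $\THH$. We say
that \emph{the $E$-sequence is exact for $R$} if the canonical map
\[
E(D^c(R,\s))\ri\fib\big(E(R)\to E(S)\big)
\]
is an equivalence. Its cofibre is the \emph{defect} $\Delta E(R)$, with
homotopy groups $\Delta E_n(R)$. For a ring under $R$, such as $R[t]$, we
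use the same language for the localization at the maps induced by $\s$.
We call $S$ \emph{Hochschild flat over $R$} if the $\HH$-sequence is exact.
\end{defin}

Hochschild flatness is a condition in ordinary homological algebra. It does
not depend on $k$ (Lemma~\ref{Lnak}). It is implied by stable flatness, and
is strictly weaker (Proposition~\ref{Pcyc} and Example~\ref{Equiver}).
Our main result, proved in Section~\ref{Scentral}, is the following.

\begin{theorem}\label{TA}
For any $R$ and $\s$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\rs$ is Hochschild flat over $R$;
\item[(ii)] the $K$-sequence is exact for $R\otimes_k\Lambda$, for every
flat $k$-algebra $\Lambda$, and in particular for $R$;
\item[(iii)] the $K$-sequence is exact for the polynomial ring $R[t]$.
\end{enumerate}
If $k$ is a field they are also equivalent to
\begin{enumerate}
\item[(iv)] the $K$-sequence is exact for $R\otimes_kk(t)$.
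\end{enumerate}
If $\rs$ is a $\bQ$-algebra they are also equivalent to
\begin{enumerate}
\item[(v)] the $K$-sequence is exact for $R$.
\end{enumerate}
\end{theorem}

Stable flatness is itself an exact criterion, for a different problem. Let
$R\fr$ be the free product of $R$ and $k[t]$ over $k$. In
Section~\ref{Sfree} we add a $K$-theoretic condition to those in the
theorem of Neeman and Ranicki.

\begin{theorem}\label{TB}
Let $k$ be a field and $n\geq1$. Then $\Tor_i^R(S,S)=0$ for
$1\leq i\leq n$ if and only if $\Delta K_i(R\fr)=0$ for $i\leq n$. In that
case $\Tor_{n+1}^R(S,S)$ is a direct summand of $\Delta K_{n+1}(R\fr)$.
In particular, $S$ is stably flat over $R$ if and only if the $K$-sequence
is exact for $R\fr$.
\end{theorem}

One would like condition (v) of Theorem~\ref{TA} to be equivalent to the
others for all rings. This is false, in every positive characteristic.
The counterexample takes up Sections~\ref{Saut}--\ref{Sexample}.

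\begin{theorem}\label{TC}
For every prime $p$ there are a finitely generated $\bF_p$-algebra $R$ and
an idempotent $e\in R$ with the following property. For $\s=\{0\to Re\}$,
so that $\rs=R/ReR$, the $K$-sequence is exact for $R$, but $\rs$ is not
Hochschild flat. Hence the $K$-sequence is not exact for $R[t]$, nor for
$R\otimes\bF_p(t)$.
\end{theorem}

The vanishing of a Tor-group or a Hochschild group is unaffected by
extension of the ground field. Theorem~\ref{TC} shows that no condition
with this invariance can characterize exactness for $R$ alone. By
Theorem~\ref{TA}, Hochschild flatness is the weakest such condition which
implies exactness. Over a field the situation is therefore
\[
\begin{array}{ccccc}
\text{stably flat}&\Longrightarrow&\text{Hochschild flat}&&\\
\Updownarrow&&\Updownarrow&&\\
\text{exact for }R\fr&\Longrightarrow&\text{exact for }R[t]&
\Longrightarrow&\text{exact for }R.
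\end{array}
\]
The first implication cannot be reversed over any field. The last can be
reversed in characteristic zero, and not over $\bF_p$. The ring in
Theorem~\ref{TC} is infinite-dimensional and does not embed in its
localization. We do not know whether there is a finite-dimensional example.

Let us compare these results with earlier ones. For every $\s$ there is an
exact sequence in which $S$ is replaced by the derived localization of
Dwyer \cite{Dw}; see also \cite{BCL}. Krause \cite{Kr} proved that the Tor
condition is necessary for lifting chain maps, and Chen and Xi \cite{CX}
developed the $K$-theory of homological epimorphisms. Land and Tamme
\cite{LT} treat the failure of excision as the relative $K$-theory of a
truncation map, which is how we treat the defect. From this point of view
the implications (i)$\Rightarrow$(ii) and (v)$\Rightarrow$(i) of
Theorem~\ref{TA} follow quickly from the theorems of
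Dundas--Goodwillie--McCarthy \cite{DGM} and Goodwillie \cite{Go}, and
should be credited to them. Theorem~\ref{TB} rests on a formula of
Waldhausen \cite{Wa}, and is an analogue of Suslin's criterion for excision
\cite{Su}. As far as we know, the necessity of Hochschild flatness in (iii)
and (iv) for arbitrary rings is new, as is Theorem~\ref{TC}.

The proof of necessity recovers $\THH$ as the quotient of a Nil-term by the
Verschiebung. This idea comes from the theory of Cartier modules; see
\cite{AN,Mc} for TR, and \cite{CHWW} for Nil-groups in characteristic zero.
The counterexample comes from the exact sequence
\[
0\ri\bZ/p\xrightarrow{\ V\ }\bZ/p^2\xrightarrow{\ F\ }\bZ/p\ri0
\]
of Witt vectors, whose analogue over an imperfect field is not exact. We
realize a complex of this kind by rings. The result is a square-zero ideal
with trivial relative $K$-theory and nontrivial relative Hochschild
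homology (Theorem~\ref{Tacyclic}). The setting for this is TR with
coefficients, in the sense of \cite{LM,KMN}.

\section{The defect of a localization}\label{Sdefect}

\begin{notation}
Derived categories are regarded as stable $\infty$-categories. The
idempotent completion of $D^c(R)/D^c(R,\s)$ is $D^c(A)$ for a dg
$k$-algebra $A$ under $R$, the \emph{derived localization} \cite{Dw}.
Restriction identifies $D(A)$ with the $\s$-local objects of $D(R)$. As a
complex, $A$ is the object called $G\pi R$ in \cite{NR1}. We grade
homologically, write $\bT$ for the circle group, and write $\bS$ for the
sphere spectrum.
\end{notation}

\begin{reminder}\label{RNR}
By \cite[\S3]{NR1} we have $H_iA=0$ for $i<0$, and $H_0A=S$. For $n\geq1$,
the groups $\Tor_i^R(S,S)$ vanish for $1\leq i\leq n$ if and only if
$H_iA=0$ for $0<i<n$. In that case $\Tor^R_{n+1}(S,S)=H_nA$.
\end{reminder}

For a localizing invariant $E$ the sequence $E(D^c(R,\s))\to E(R)\to E(A)$
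is a fibre sequence. Hence
\begin{equation}\label{Edefect}
\Delta E(R)~\simeq~\fib\big(E(A)\to E(S)\big).
\end{equation}
Let $\Lambda$ be a flat $k$-algebra. A complex over $R\otimes_k\Lambda$ is
local if and only if it is local over $R$. So the derived localization of
$R\otimes_k\Lambda$ is $A\otimes_k\Lambda$, with $H_0=S\otimes_k\Lambda$.

\begin{reminder}\label{Rtrace}
We use the following theorems. Here $B$ is a connective dg ring, $B\to B'$
is surjective on $H_0$ with nilpotent kernel, $B'$ is connective, and
$E(B,B')$ denotes the fibre of $E(B)\to E(B')$.
\begin{enumerate}
\item[(a)] The trace $K(B,B')\to\TC(B,B')$ is an equivalence \cite{DGM}.
\item[(b)] $K(B,B')\otimes\bQ\simeq\Sigma\HC(B\otimes\bQ,B'\otimes\bQ)$,
with cyclic homology taken over $\bQ$ \cite{Go}.
\item[(c)] Suppose $B'=H_0B$, $n\geq1$, and $H_iB=0$ for $0<i<n$. Then
$K_i(B,B')=0$ for $i\leq n$, and $K_{n+1}(B,B')=\HH_0(B';H_nB)$
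\cite[\S1]{Wa}.
\item[(d)] For a bounded below cyclotomic spectrum $X$, the $p$-completion
of $\TC(X)$ is the fibre of $\varphi-\can:X^{h\bT}\to X^{t\bT}$, both terms
being $p$-completed. The completed target is $(X^{tC_p})^{h\bT}$
\cite[\S II.4]{NS}.
\item[(e)] The functor $\TC(-)/p$ on connective cyclotomic spectra
preserves colimits \cite[Theorem 2.7]{CMM}.
\end{enumerate}
\end{reminder}

\begin{lemma}\label{Lnak}
The lowest nonzero homotopy groups of $\Delta\THH(R)$ and $\Delta\HH(R)$
agree. In particular, one spectrum vanishes if and only if the other does.
\end{lemma}

\begin{proof}
We have $\HH(B/k)=\THH(B)\otimes_{\THH(k)}k$. The ring $\THH(k)$ is
connective with $\pi_0=k$, so $-\otimes_{\THH(k)}k$ preserves the lowest
homotopy group of a bounded below module.
\end{proof}

Here is a sufficient condition for Hochschild flatness which mentions only
the Tor-groups.

\begin{prop}\label{Pcyc}
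Let $k$ be a field. Suppose that
\[
\HH_*(S;M_1\otimes^L_S\cdots\otimes^L_SM_r)=0
\]
whenever $r\geq1$ and each $M_j$ is one of the bimodules $\Tor_i^R(S,S)$,
$i\geq2$. Then $S$ is Hochschild flat over $R$.
\end{prop}

\begin{proof}
All tensor products in this proof are derived. Put
$N=S\otimes_RS=S\otimes_AS$. The fibre $N'$ of $N\to S$ has as its homology
the bimodules in the statement. Its Postnikov tower shows that
$\HH(S;N'^{\otimes_Sr})=0$ for $r\geq1$. Therefore
\[
\HH(A;S^{\otimes_Ar})=\HH(S;N^{\otimes_Sr})\ri\HH(S)
\]
is an equivalence for $r\geq1$. The map from $A$ to the $n$th partial
totalization of the cosimplicial bimodule $S^{\otimes_A(\bullet+1)}$ has
fibre $\fib(A\to S)^{\otimes_A(n+1)}$, which is $(n+1)$-connective. So
$\HH(A)$ is the totalization of $\HH(A;S^{\otimes_A(\bullet+1)})$, and this
is $\HH(S)$.
\end{proof}

\begin{example}\label{Equiver}
Let $R$ be the path algebra of $1\to2\to3$ over a field, modulo the path of
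length two, and let $\s=\{0\to Re_2\}$. Then $S=k\times k$. The only
nonzero higher Tor-group is $M=\Tor_2^R(S,S)$, which is one-dimensional and
joins the vertices $1$ and $3$. Both $\HH_*(S;M)$ and $M\otimes_SM$ vanish.
So $S$ is Hochschild flat and not stably flat.
\end{example}

\section{A free variable detects the Tor-groups}\label{Sfree}

\begin{proof}[Proof of Theorem~\ref{TB}]
An object of $D(R\fr)$ is an object of $D(R)$ together with an endomorphism
of the underlying complex of vector spaces. It is local if and only if it
is local over $R$. Hence the derived localization of $R\fr$ is the free
product $A\fr$, whose underlying complex is
$\bigoplus_{r\geq1}A^{\otimes_kr}$.

Suppose that $H_iA=0$ for $0<i<n$, and put $M=H_nA$. By the K\"unneth
formula $H_i(A\fr)=0$ for $0<i<n$, and
\[
H_0(A\fr)=S\fr,\qquad H_n(A\fr)=S\fr\otimes_SM\otimes_SS\fr.
\]
By \ref{Rtrace}(c), $\Delta K_i(R\fr)=0$ for $i\leq n$ and
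\[
\Delta K_{n+1}(R\fr)=\HH_0(S;M\otimes_SS\fr)
=\bigoplus_{r\geq1}\HH_0(S;M\otimes_SS^{\otimes_kr}).
\]
The summand with $r=2$ is $M$. So this group vanishes if and only if $M$
does. The theorem follows from Reminder~\ref{RNR}, by induction on $n$.
\end{proof}

\section{A central variable detects Hochschild homology}\label{Scentral}

\begin{lemma}\label{Lcartier}
Let $X$ be a connective cyclotomic spectrum and $p$ a prime. If
$\TC(X\wedge\THH(\bS[t]))/p=0$, then $X/p=0$.
\end{lemma}

\begin{proof}
Let $\cl$ be the space of loops $\gamma:\bT\to\bT$ of positive degree, with
$\bT$ acting on the source. The component of degree $n$ is equivalent to
$\bT/C_n$. As cyclotomic spectra
\[
\THH(\bS[t])=\bS\vee\Sigma^\infty_+\cl,
\]
where the Frobenius maps are induced by precomposition with the power maps
of $\bT$ \cite[\S IV.3]{NS}. So the hypothesis gives
$\TC(X\wedge\cl_+)/p=0$.

The group $\mu_p$ of $p$th roots of unity acts on $\cl$ by multiplication
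in the target. This commutes with all the structure just described. The map
$\gamma\mapsto\gamma^p$ also commutes with that structure, and is a
principal $\mu_p$-bundle over the loops of degree divisible by $p$. We
obtain a cofibre sequence of cyclotomic spectra
\[
(X\wedge\cl_+)_{h\mu_p}\ri X\wedge\cl_+\ri Q,
\qquad Q\simeq\bigvee_{p\nmid n}X\wedge(\bT/C_n)_+ ,
\]
the equivalence being one of spectra with $\bT$-action. By
\ref{Rtrace}(e), $\TC/p$ vanishes on the first term as well as on the
second. Hence it vanishes on $Q$.

If $p\nmid n$ then $\bT/C_n$ is a free $C_p$-circle. Thus $Q$ is the
cofibre of a map of induced $C_p$-spectra, and $Q^{tC_p}=0$. By
\ref{Rtrace}(d) we have $Q^{h\bT}/p=\TC(Q)/p=0$. But
$(X\wedge\bT_+)^{h\bT}=\Sigma X$ is a retract of $Q^{h\bT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Put $X=\Delta\THH(R)$. By Lemma~\ref{Lnak}, condition (i) says that $X=0$.
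By \eqref{Edefect} and \ref{Rtrace}(a), for every flat $\Lambda$,
\[
\Delta K(R\otimes_k\Lambda)=\TC\big(X\otimes_{\THH(k)}\THH(\Lambda)\big).
\]
This gives (i)$\Rightarrow$(ii). Clearly (ii) implies (iii), (iv) and (v).

(v)$\Rightarrow$(i). For any ring $R$, if $\Delta K(R)=0$ then the rational
defect in cyclic homology vanishes, by \ref{Rtrace}(b). Connes' exact
sequence then shows that $X\otimes\bQ=0$. If $S$ is a $\bQ$-algebra then so
is $A$, and $X=X\otimes\bQ$.

(iii)$\Rightarrow$(i). The spectrum $\Delta K(R)$ is a retract of
$\Delta K(R[t])$, so $X\otimes\bQ=0$ by the previous paragraph. Also
$\TC(X\wedge\THH(\bS[t]))=\Delta K(R[t])=0$, so $X/p=0$ for every prime $p$
by Lemma~\ref{Lcartier}. Hence $X=0$.

(iv)$\Rightarrow$(iii). For a $k$-linear stable $\infty$-category $\cd$ put
\[
E(\cd)=\fib\big(K(D^c(A)\otimes_k\cd)\to K(D^c(S)\otimes_k\cd)\big).
\]
This is a localizing invariant, and
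$E(\Lambda)=\Delta K(R\otimes_k\Lambda)$. The kernel of
$D^c(k[t])\to D^c(k(t))$ is a product $\cd_0\times\cd'$, where $\cd_0$
consists of the complexes supported at $t=0$. Since $E(k(t))=0$, the map
$E(\cd_0)\to E(k[t])$ is split injective. The fundamental theorem
\cite{Sa} gives a decomposition
\[
E(k[t,t^{-1}])\simeq E(k[t])\vee\Sigma E(k)\vee NE,\qquad
\text{where }E(k[t])\simeq E(k)\vee NE.
\]
In particular $E(k[t])\to E(k[t,t^{-1}])$ is split injective. Its fibre
$E(\cd_0)$ therefore maps trivially to $E(k[t])$, and so $E(\cd_0)=0$. Thus
$E(k[t])\to E(k[t,t^{-1}])$ is an equivalence. Then $E(k)=NE=0$, and
$E(k[t])=0$.
\end{proof}

\section{Rings with an automorphism}\label{Saut}

From now on $k=\bF_p$, and unadorned tensor products are over $k$.

\begin{notation}\label{NY}
Let $\cy$ be the category of countable unital $k$-algebras $Y$ equipped with
an automorphism $\alpha$. The morphisms are the homomorphisms which commute
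with $\alpha$; they need not preserve $1$. The zero ring is a zero object.
Let $Y\e$ be the bimodule with $\e y=\alpha(y)\e$. Let $Y[\e]=Y\oplus Y\e$,
with $\e^2=0$, and put
\[
X(Y)=\fib\big(\THH(Y[\e])\to\THH(Y)\big).
\]
Adjoining a unit to both rings does not change this fibre. In this way $X$
is defined on non-unital algebras and non-unital homomorphisms.

The cyclotomic $\THH(k)$-module $X(Y)$ is a sum $\bigvee_{j\geq1}X_j(Y)$,
graded by the number of factors $\e$, which we call the \emph{weight}. The
Frobenius maps $X_j$ to $X_{pj}^{tC_p}$. For unital $Y$ there is a natural
equivalence \cite[\S2]{He}, \cite{LM}
\begin{equation}\label{Eweight}
X_j(Y)\simeq\bT_+\wedge_{C_j}\big(S^{\bar\rho_j}\wedge U_j(Y)\big),
\qquad U_j(Y)=\THH\big(Y;(Y\e)^{\otimes_Yj}\big).
\end{equation}
Here $\bar\rho_j$ is the reduced real regular representation of $C_j$,
which acts on $U_j(Y)$ by rotating the factors.
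\end{notation}

\begin{lemma}\label{Lformal}
The functor $X$ has the following properties.
\begin{enumerate}
\item[(a)] If $e$ is an $\alpha$-invariant idempotent with $YeY=Y$, then
$X(eYe)\to X(Y)$ is an equivalence.
\item[(b)] $X(Y\times Y')\simeq X(Y)\vee X(Y')$.
\item[(c)] Let $1=e_1+\cdots+e_n$ be a sum of orthogonal idempotents with
$e_iYe_j=0$ for $i>j$. Suppose that $N=\bigoplus_{i<j}e_iYe_j$ is
$\alpha$-invariant and contains every $\alpha(e_i)-e_i$. Then
$X(Y)\to X(Y/N)$ is an equivalence.
\item[(d)] If $N\subset Y$ is an invariant ideal with invariant local units,
then $X(N)\to X(Y)\to X(Y/N)$ is a cofibre sequence. Here $Y$ need not be
unital.
\end{enumerate}
\end{lemma}

\begin{proof}
As in Lemma~\ref{Lnak}, it suffices to check the statements for Hochschild
homology over $k$. There they are Morita invariance, additivity, invariance
for triangular matrix rings \cite[\S1.2]{Lo}, and Wodzicki's excision
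theorem \cite{Wo}. For (c), note that $\alpha(e_i)=ue_iu^{-1}$ with
$u=\sum\alpha(e_i)e_i\in1+N$. Hence $Y[\e]$ is triangular with respect to
the $e_i$, and its strictly triangular part is $N\oplus N\e$.
\end{proof}

\begin{lemma}\label{Lcone}
There is a functor $f\mapsto C(f)$ from the arrow category of $\cy$ to
$\cy$, with a natural equivalence $X(C(f))\simeq\cofib X(f)$.
\end{lemma}

\begin{proof}
This is the Karoubi--Wagoner construction \cite{Wag}. The row- and
column-finite infinite matrices over $k$ form an infinite sum ring. Choose a
countable infinite sum subring $\Gamma$ containing the ideal $M_\infty$ of
finite matrices, and put $\bar\Gamma=\Gamma/M_\infty$. The Eilenberg swindle
gives $X(\Gamma\otimes Y)=0$. By Lemma~\ref{Lformal} there are natural
equivalences $X(M_\infty\otimes Y)\simeq X(Y)$ and
$X(\bar\Gamma\otimes Y)\simeq\Sigma X(Y)$. For $f:Y\to Y'$ put
\[
C'(f)=(\Gamma\otimes Y')\times_{\bar\Gamma\otimes Y'}(\bar\Gamma\otimes Y).
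\]
Excision for the ideal $M_\infty\otimes Y'$ shows that $X(C'(f))$ is the
fibre of $X(\bar\Gamma\otimes Y)\to X(\bar\Gamma\otimes Y')$. This is
$\cofib X(f)$.

To restore a unit, let $\pi_n=e_{11}+\cdots+e_{nn}\in M_\infty$. The
invariant idempotents
$v_n=(\pi_n\otimes1+(1-\pi_n)\otimes f(1),\,1)$ are local units for $C'(f)$,
and $v_1$ generates $C'(f)$ as an ideal. Put $C(f)=v_1C'(f)v_1$. This
subring is functorial in $f$. It has the same $X$ as $C'(f)$, by
Lemma~\ref{Lformal}(a) and passage to the colimit.
\end{proof}

\begin{notation}
Let $\cp$ be the stable $\infty$-category freely generated by $\cy$. Thus
$\cp$ is obtained from the finite pointed presheaves of spaces on $\cy$ by
inverting the suspension. Every functor from $\cy$ to a stable
$\infty$-category extends uniquely to an exact functor on $\cp$. We extend
$X$ in this way, along with its grading and module structure.
\end{notation}

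The next proposition allows us to work in $\cp$ and still end with a ring.

\begin{prop}\label{Preal}
For every $Z\in\cp$ there are $Y\in\cy$ and $n\geq0$ with
$X(Y)\simeq\Sigma^nX(Z)$ as cyclotomic spectra.
\end{prop}

\begin{proof}
After suspending, $Z$ is a finite pointed presheaf. The one-point presheaf
is represented by the zero ring, on which $X$ vanishes, so we may forget
the base point. A finite presheaf is the colimit of a diagram in $\cy$
indexed by a finite simplicial set. Indeed, a map between two such colimits
is represented by a map of simplicial sets over $\cy$ after attaching
finitely many right horns to the target, so these colimits are closed under
pushouts. By \cite[Variant 4.2.3.16]{Lu} we may take the index to be a
finite poset $J$. Thus $X(Z)=\operatorname{colim}_{j\in J}X(Y_j)$ for a
strictly commutative diagram $j\mapsto Y_j$ in $\cy$.

Form a cube in $\cy$ indexed by the subsets $I\subset J$, with arrows going
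from larger subsets to smaller ones. Its value at $I$ is $Y_{\min I}$ if $I$
is a nonempty chain, and $0$ otherwise. On nonempty subsets, $X$ of this
cube is left Kan extended from the chains. The map $I\mapsto\min I$ from
chains to $J$ is cofinal. So the total cofibre of $X$ of the cube is
$\Sigma X(Z)$. Applying the functor $C$ of Lemma~\ref{Lcone} in each
direction in turn, we obtain a ring which realizes this total cofibre.
\end{proof}

\section{Frobenius and Verschiebung}\label{SFV}

We modify $X$ in two ways. The first discards the weights which are not
powers of $p$. The second removes the sphere $S^{\bar\rho_p}$ from weight
$p$ in \eqref{Eweight}.

\begin{construction}\label{CW}
Choose a sequence of primes $\ell_1,\ell_2,\dots$, all different from $p$,
in which each such prime occurs infinitely often. Let $g_n$ be a permutation
matrix with one fixed point and $c_n$ cycles of length $\ell_n$, where
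$p$ divides $m_n=1+c_n\ell_n$. Put $W=\bigotimes_nM_{m_n}(k)$, with $\alpha$
acting on the $n$th factor as conjugation by $g_n$.
\end{construction}

\begin{lemma}\label{LW}
If $j$ is a power of $p$, including $j=1$, then $X_j(Y)\to X_j(W\otimes Y)$
is an equivalence. Otherwise $X_j(W\otimes Y)=0$.
\end{lemma}

\begin{proof}
Again we may use Hochschild homology over $k$. Replacing $\e$ by
$g_n^{-1}\e$ identifies $(M_{m_n}(k)\otimes Y)[\e]$ with $M_{m_n}(Y[\e])$.
The inclusion of $Y[\e]$, followed by the trace isomorphism, multiplies
weight $j$ by $\tr(g_n^j)$. In $k$ this trace is $0$ if $\ell_n\mid j$, and
$1$ otherwise. Now pass to the colimit.
\end{proof}

For a finite set $\Omega$ with an automorphism $\alpha$, let $k^\Omega$ be
its ring of functions. Evaluation along the periodic orbits gives a
$C_j$-equivariant map, natural in $\Omega$,
\begin{equation}\label{Efix}
U_j(k^\Omega)\ri\Map\big(\Omega^{\alpha^j}_+,\THH(k)\big).
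\end{equation}
Here $\Omega^{\alpha^j}$ is the fixed set of $\alpha^j$, and $\Map$ is the
function spectrum. The map is an equivalence because $k^\Omega$ is a
product of copies of $k$.

\begin{construction}\label{Ctheta}
Let $\Omega_\bullet$ be the barycentric subdivision of the boundary of the
simplex with vertex set $\bZ/p$. It is a finite semisimplicial set, on which
$\alpha$ acts by translation. It is a free $C_p$-set in each degree, and
its realization is the unit sphere in $\bar\rho_p$. Define an exact functor
$\Theta:\cp\to\cp$ by the finite limit
\[
\Theta(Y)=\fib\Big(Y\ri\lim_{[q]}\,k^{\Omega_q}\otimes Y\Big),
\qquad Y\in\cy.
\]
Put $\tX(Z)=X(W\otimes\Theta(Z))$. Let $\ct$ be the Verdier quotient of
$\cp$ by the kernel of $\tX$. A morphism of $\cy$ is invertible in $\ct$ if
$\tX$ takes it to an equivalence. The hypotheses of
Lemma~\ref{Lformal}(a)--(c) are preserved by tensoring with an object of
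$\cy$, so those three statements hold in $\ct$.
\end{construction}

Let $Y,Y'\in\cy$. Let $M$ be a $Y$--$Y'$-bimodule with a compatible
automorphism, f.g.\ projective over $Y'$. In the diagram
\[
Y\ri\End_{Y'}(M\oplus Y')\longleftarrow Y'
\]
the second arrow is invertible in $\ct$, by (a). We obtain a morphism
$[M]:Y\to Y'$ in $\ct$. It depends only on the isomorphism class of $M$. It
is compatible with restriction and extension of scalars, and may be computed
with $M$ replaced by any f.g.\ projective equivariant $Y'$-module containing
it as a summand. The following is an equivariant form of a standard fact
about additive invariants \cite{Ta}.

\begin{lemma}\label{Ladd}
The bimodule $Y'$ gives the identity of $Y'$. If $M$ has a finite filtration
by invariant sub-bimodules, with quotients $M_i$ projective over $Y'$, then
$[M]=\sum[M_i]$.
\end{lemma}

\begin{proof}
For any $B\in\cy$ the two corner inclusions $B\to M_2(B)$ agree in $\ct$.
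Indeed, the automorphism of $M_3(B)$ which exchanges the first two
coordinates fixes the third corner, and is therefore the identity in $\ct$.
This proves the first statement. If $M=\bigoplus M_i$, the second statement
follows from (b).

In general put $\operatorname{gr}M=\bigoplus M_i$, and give
$M\oplus\operatorname{gr}M$ the direct sum filtration. Let $B$ be its ring
of filtration-preserving $Y'$-endomorphisms. Splitting the filtration over
$Y'$ provides idempotents as in (c). Hence
\[
B\ri M_2\Big(\prod\End_{Y'}(M_i)\Big)
\]
is invertible in $\ct$. The actions of $Y$ on $M$ and on
$\operatorname{gr}M$ give two maps $Y\to B$. After composing with the map
above, they differ only in the choice of corner. So they agree in $\ct$,
and $[M]=[\operatorname{gr}M]$.
\end{proof}

\begin{defin}
Let $P_a=k^{\bZ/p^a}$, with $\alpha$ acting by translation. Let
$F_a:P_a\to P_{a+1}$ be the pullback of functions. Let
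$V_a:P_{a+1}\to P_a$ be the morphism of $\ct$ given by the
$P_{a+1}$--$P_a$-bimodule $P_{a+1}$.
\end{defin}

\begin{lemma}\label{LFV}
In $\ct$ we have $V_aF_a=p$ and $F_0V_0=1+\alpha+\cdots+\alpha^{p-1}$.
\end{lemma}

\begin{proof}
The composite $V_aF_a$ is given by $P_{a+1}$ as a $P_a$-bimodule. Filter it
by the images of the powers of the $P_a$-linear operator $\alpha^{p^a}-1$.
We are in characteristic $p$, so there are $p$ quotients, each free of rank
one over $P_a$. As $\alpha^{p^a}$ acts trivially on them, they are
equivariantly isomorphic to $P_a$. The composite $F_0V_0$ is given by
$P_1\otimes P_1$, which is the direct sum of the bimodules of the
automorphisms $\alpha^j$, $0\leq j<p$. In both cases Lemma~\ref{Ladd}
applies.
\end{proof}

The maps $\alpha$ form an automorphism of the identity functor of $\cy$.
So $\bZ$ acts on the identity functors of $\cp$ and of $\ct$. Taking
homotopy orbits gives an exact functor $L:\ct\to\ct$, with natural triangles
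\begin{equation}\label{EL}
Z\xrightarrow{\ \alpha-1\ }Z\ri LZ\ri\Sigma Z .
\end{equation}
A central element of a group acts as the identity on homotopy orbits, so
$L(\alpha)=1$. By Lemma~\ref{LFV}, both composites in the square
\begin{equation}\label{Esquare}
\begin{CD}
LP_1@>{LV_0}>>LP_0\\
@V{LF_1}VV@VV{LF_0}V\\
LP_2@>{LV_1}>>LP_1
\end{CD}
\end{equation}
are equal to $p$. The square therefore commutes in the homotopy category of
$\ct$.

\section{A square-zero ideal with no $K$-theory}\label{Sacyclic}

We apply $\TC\circ\tX$ to \eqref{Esquare}. The computation follows the
method of Hesselholt and Madsen \cite{HM}.

\begin{reminder}\label{RFp}
The Frobenius $\varphi_k:\THH(k)\to\THH(k)^{tC_p}$ is, on homotopy groups,
the inclusion $k[u]\to k[u^{\pm1}]$ with $|u|=2$. Its fibre therefore lies
in degrees $\leq-3$. For $q\geq0$ the group $\pi_q\THH(k)^{hC_{p^m}}$ is
$\bZ/p^{m+1}$ if $q$ is even, and zero if $q$ is odd. See \cite[\S5]{HM} or
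\cite[\S IV.4]{NS}. Because $\pi_*\THH(k)$ is even, a complex
representation $\lambda$ of $\bT$ of dimension $d$ has a Thom isomorphism
$S^\lambda\wedge\THH(k)\simeq\Sigma^{2d}\THH(k)$, of $\THH(k)$-modules with
$\bT$-action.
\end{reminder}

Put $d_0=0$, and $d_i=(p^i-p)/2$ for $i\geq1$. Thus $0=d_0=d_1<d_2<\cdots$.
The equality $d_0=d_1$ is the purpose of the functor $\Theta$.

\begin{prop}\label{Pcyclic}
Let $a\in\{0,1,2\}$. The group $\pi_q\TC(\tX(P_a))$ vanishes unless
$q=2r+1$ with $r\geq0$. In that case it is cyclic of order $p^{s+1-a}$,
where $s=\max\{i\mid d_i\leq r\}\geq1$.
\end{prop}

\begin{proof}
By Lemma~\ref{LW}, $\tX(P_a)$ is the sum of the spectra
$E_i=X_{p^i}(\Theta P_a)$, $i\geq0$. By \eqref{Efix}, $E_i=0$ for $i<a$.
If $i=a=0$ then $E_0=\bT_+\wedge\THH(k)$. In the remaining cases
\eqref{Eweight} and \eqref{Efix} give
\[
E_i\simeq\bT_+\wedge_{C_{p^i}}\Big(S^{\bar\rho_{p^i}}\wedge
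\Map\big(S^{\bar\rho_p}\wedge(\bZ/p^a)_+,\THH(k)\big)\Big).
\]
The complement of $\bar\rho_p$ in $\bar\rho_{p^i}$ contains no
one-dimensional real representation. It is thus a complex representation of
dimension $d_i$, and it extends to $\bT$. So for all $i\geq a$
\begin{equation}\label{EEi}
E_i\simeq(\bT/C_{p^{i-a}})_+\wedge\Sigma^{2d_i}\THH(k),\qquad
E_i^{h\bT}\simeq\Sigma^{2d_i+1}\THH(k)^{hC_{p^{i-a}}}.
\end{equation}

Next we claim that the linearized Frobenius
\[
X_j(Z)\otimes_{\THH(k)}\THH(k)^{tC_p}\ri X_{pj}(Z)^{tC_p}
\]
is an equivalence for $Z=\Theta P_a$. Both sides are exact in $Z$, so it
suffices to treat $Z=k^\Omega$ with $\Omega$ finite. The ring $k^\Omega[\e]$
is the linearization of a finite pointed category. Hence
$X_j(k^\Omega)=\THH(k)\wedge B_j$, where $B_j$ is the weight $j$ part of the
cyclic nerve, a finite $\bT$-complex. The Frobenius is the product of
$\varphi_k$ with the homeomorphism $B_j\cong B_{pj}^{C_p}$. The Tate
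construction kills free cells, so
$(\THH(k)\wedge B_{pj})^{tC_p}\simeq\THH(k)^{tC_p}\wedge B_{pj}^{C_p}$.
The claim follows.

By the claim and \eqref{EEi}, the fibre of
$\varphi:E_i^{h\bT}\to E_{i+1}^{t\bT}$ is
$\Sigma^{2d_i+1}\fib(\varphi_k)^{hC_{p^{i-a}}}$. It lies in degrees
$\leq2d_i-2$. The fibre of $\can:E_i^{h\bT}\to E_i^{t\bT}$ is
$\Sigma(E_i)_{h\bT}$, which lies in degrees $\geq2d_i+1$. The $E_i$ are
$p$-complete, their connectivities tend to infinity, and $E_a^{t\bT}=0$.
So by \ref{Rtrace}(d), $\TC(\tX(P_a))$ is the limit of
\[
E_a^{h\bT}\xrightarrow{\ \varphi\ }E_{a+1}^{t\bT}
\xleftarrow{\ \can\ }E_{a+1}^{h\bT}
\xrightarrow{\ \varphi\ }E_{a+2}^{t\bT}\xleftarrow{\ \can\ }\cdots .
\]
This limit is built from the fibres of the maps $\can$, so it vanishes in
degrees $\leq2d_a$. Suppose that $2d_s+1\leq q\leq2d_{s+1}$ with $s\geq a$.
The fibre of the projection to $E_s^{h\bT}$ is built from the fibres of
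$\varphi$ for $i<s$ and those of $\can$ for $i>s$. It vanishes in degrees
$q$ and $q-1$. Hence $\pi_q\TC(\tX(P_a))=\pi_qE_s^{h\bT}$, which is given by
\eqref{EEi} and Reminder~\ref{RFp}.
\end{proof}

\begin{theorem}\label{Tacyclic}
There is a $Y\in\cy$ with $K(Y[\e],Y)=0$ and $X(Y)\neq0$.
\end{theorem}

\begin{proof}
Write $G_q(Z)=\pi_q\TC(\tX(Z))$. This is a homological functor on $\ct$.
Fix an odd $q\geq1$. By Proposition~\ref{Pcyclic} the groups $G_q(P_0)$,
$G_q(P_1)$, $G_q(P_2)$ are cyclic of orders $p^{s+1}$, $p^s$, $p^{s-1}$,
with $s\geq1$. Let $a=0$ or $1$. Since $V_aF_a=p$, the image of $V_a$
contains $pG_q(P_a)$, which has the same order as $G_q(P_{a+1})$. Therefore
$V_a$ is injective with cokernel $\bZ/p$, and $F_a$ is surjective.

The automorphism $\alpha$ is the identity on $P_0$ and commutes with the
$F_a$. So it acts trivially on all three groups. By \eqref{EL},
\[
G_q(LP_a)\cong G_q(P_a)\cong G_{q+1}(LP_a),
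\]
compatibly with $F$ and $V$. Thus in every degree $\geq1$ the horizontal
maps of \eqref{Esquare} are injective with cokernel $\bZ/p$, and the
vertical maps are surjective. In degrees $\leq0$ all the groups vanish.

Let $Z_a$ be the cone of $LV_a$. Extend \eqref{Esquare} to a morphism of
triangles, with third component $g:Z_0\to Z_1$. In each degree $\geq1$ the
map $G_*(g)$ is a surjection $\bZ/p\to\bZ/p$, hence an isomorphism. So the
cone $Z$ of $g$ has $\TC(\tX(Z))=0$.

On the other hand, the weight one part $\tX_1$ is an exact functor on $\ct$
which vanishes on $P_1$ and $P_2$. Hence $\tX_1(Z)=\Sigma\tX_1(LP_0)$. This
is nonzero, since $LP_0=P_0\oplus\Sigma P_0$ and
$\tX_1(P_0)=\bT_+\wedge\THH(k)$.

Regard $Z$ as an object of $\cp$, and apply Proposition~\ref{Preal} to
$W\otimes\Theta(Z)$. We obtain $Y\in\cy$ with $X(Y)\simeq\Sigma^n\tX(Z)$.
Then $X(Y)\neq0$, while $K(Y[\e],Y)=\TC(X(Y))=0$ by \ref{Rtrace}(a).
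\end{proof}

\section{Exactness without Hochschild flatness}\label{Sexample}

It remains to turn a square-zero ideal into the defect of a localization.
We use a two-step Auslander algebra, as in \cite{KL}.

\begin{lemma}\label{Laus}
Let $B$ be a ring, $J$ an ideal with $J^2=0$, and $B_0=B/J$. Put
\[
R=\begin{pmatrix}B&J\\B&B\end{pmatrix}\Big/
\begin{pmatrix}0&0\\J&J\end{pmatrix}
=\begin{pmatrix}B&J\\B_0&B_0\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},
\]
and $\s=\{0\to Re\}$. Then $\Delta E(R)\simeq\Sigma E(B,B_0)$ for every
localizing invariant $E$.
\end{lemma}

\begin{proof}
Put $f=1-e$. We have $eRe=B$, $fRf=B_0$, and
\[
ReR=\begin{pmatrix}B&J\\B_0&0\end{pmatrix},\qquad
RfR=\begin{pmatrix}J&J\\B_0&B_0\end{pmatrix}.
\]
So $D^c(R,\s)=D^c(B)$, and $\rs=R/ReR$. The ideal $RfR$ is idempotent, and
is isomorphic to $Rf\oplus Rf$ as a left module. Therefore $R\to R/RfR$,
the localization at $0\to Rf$, is stably flat. By the theorem of Neeman and
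Ranicki there is a fibre sequence
\[
E(fRf)\ri E(R)\ri E(R/RfR).
\]
The composite $fRf\to R\to R/ReR$ is an isomorphism. It follows that
\[
\fib\big(E(R)\to E(\rs)\big)\ri E(R/RfR)=E(B_0)
\]
is an equivalence. Under this equivalence, the map of
Definition~\ref{Dexact} is the projection $E(B)\to E(B_0)$. Its cofibre is
$\Sigma E(B,B_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Let $Y=\{y_1,y_2,\dots\}$ be as in Theorem~\ref{Tacyclic}. We first pass to
a finitely generated ring. Among the row- and column-finite matrices over
$Y$, let $B_0$ be the algebra generated by $e_{11}$, the two shift matrices,
and $\operatorname{diag}(y_1,y_2,\dots)$. It contains the finite matrices
$M_\infty(Y)$ as an ideal. Let $J=M_\infty(Y)\e$, with $\e b=\alpha(b)\e$ and
$\alpha$ applied entrywise. This is a $B_0$-bimodule, generated by
$e_{11}\e$. So the split square-zero extension $B=B_0\oplus J$ is finitely
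generated.

The ideals $M_\infty(Y)\oplus J\subset B$ and $M_\infty(Y)\subset B_0$ have
local units, and have the same quotient. By excision and Morita invariance,
$\THH(B,B_0)\simeq X(Y)$ as cyclotomic spectra. Hence $\THH(B,B_0)\neq0$,
and $K(B,B_0)=0$ by \ref{Rtrace}(a).

Let $R$ and $e$ be as in Lemma~\ref{Laus}. The algebra $R$ is finitely
generated, because $B$ and the bimodule $J$ are. The lemma gives
$\Delta K(R)=0$ and $\Delta\THH(R)\neq0$. By Lemma~\ref{Lnak}, $\rs$ is not
Hochschild flat. The last assertion of the theorem follows from
Theorem~\ref{TA}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} B. Antieau and T. Nikolaus, \emph{Cartier modules and
cyclotomic spectra}, J. Amer. Math. Soc. 34 (2021).

\bibitem{BCL} C. Braun, J. Chuang and A. Lazarev, \emph{Derived localisation
of algebras and modules}, Adv. Math. 328 (2018).

\bibitem{CX} H. Chen and C. Xi, \emph{Recollements of derived categories II:
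Algebraic $K$-theory}, arXiv:1212.1879.

\bibitem{CMM} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and
topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34
(2021).

\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
\emph{Bass' $NK$ groups and $cdh$-fibrant Hochschild homology}, Invent.
Math. 181 (2010).

\bibitem{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local
structure of algebraic $K$-theory}, Springer, 2013.

\bibitem{Dw} W. Dwyer, \emph{Noncommutative localization in homotopy
theory}, in London Math. Soc. Lecture Note Ser. 330, 2006.

\bibitem{Go} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic
homology}, Ann. of Math. 124 (1986).

\bibitem{He} L. Hesselholt, \emph{Stable topological cyclic homology is
topological Hochschild homology}, Ast\'erisque 226 (1994).

\bibitem{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite
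algebras over Witt vectors of perfect fields}, Topology 36 (1997).

\bibitem{KMN} A. Krause, J. McCandless and T. Nikolaus, \emph{Polygonic
spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem{Kr} H. Krause, \emph{Cohomological quotients and smashing
localizations}, Amer. J. Math. 127 (2005).

\bibitem{KL} A. Kuznetsov and V. Lunts, \emph{Categorical resolutions of
irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks},
Ann. of Math. 190 (2019).

\bibitem{LM} A. Lindenstrauss and R. McCarthy, \emph{On the Taylor tower of
relative $K$-theory}, Geom. Topol. 16 (2012).

\bibitem{Lo} J.-L. Loday, \emph{Cyclic homology}, Springer, 1992.

\bibitem{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
2009.

\bibitem{Mc} J. McCandless, \emph{On curves in $K$-theory and TR},
arXiv:2102.08281.

\bibitem{NR1} A. Neeman and A. Ranicki, \emph{Noncommutative localization
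and chain complexes I. Algebraic $K$- and $L$-theory}, arXiv:math/0109118.

\bibitem{NR2} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in
algebraic $K$-theory I}, Geom. Topol. 8 (2004), 1385--1425.

\bibitem{NRS} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations
of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc.
136 (2004).

\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic
homology}, Acta Math. 221 (2018).

\bibitem{Sa} V. Saunier, \emph{The fundamental theorem of localizing
invariants}, Ann. $K$-Theory 8 (2023).

\bibitem{Sch} A. Schofield, \emph{Representations of rings over skew
fields}, London Math. Soc. Lecture Note Ser. 92, 1985.

\bibitem{Su} A. Suslin, \emph{Excision in integer algebraic $K$-theory},
Trudy Mat. Inst. Steklov. 208 (1995).

\bibitem{Ta} G. Tabuada, \emph{Invariants additifs de dg-cat\'egories}, Int.
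Math. Res. Not. (2005).

\bibitem{Wag} J. Wagoner, \emph{Delooping classifying spaces in algebraic
$K$-theory}, Topology 11 (1972).

\bibitem{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces
I}, in Proc. Sympos. Pure Math. 32, Part 1, 1978.

\bibitem{Wo} M. Wodzicki, \emph{Excision in cyclic homology and in rational
algebraic $K$-theory}, Ann. of Math. 129 (1989).

\end{thebibliography}

\end{document}
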